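\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float,algorithm,hyperref}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\E}{\mathbf E}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ak}{\mathcal A_k}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}

\title{A Short Proof of the $k^{6/7}$ Bound for\\ Multivariate Closeness Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
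Diakonikolas, Kane and Liu showed that, in any fixed dimension $d\ge2$ and at constant accuracy, $\tilde\Theta(k^{6/7})$ samples are necessary and sufficient to decide whether two unknown distributions on $\R^d$ are equal or are far apart on some $k$ disjoint axis-aligned rectangles. We give a short, self-contained proof of both halves of their theorem.

Our tester counts dyadic cells that contain exactly two samples, and its analysis rests on one extremal choice of a rectangle. Our lower bound comes from an explicit finite construction, built from two binary searches run in opposite directions. It needs no Ramsey theory, and it reduces the domain of the hard instances from doubly to singly exponential size in $k$.
\end{abstract}

\section{Introduction}

\paragraph{Background and Motivation}
A closeness tester receives samples from two unknown distributions $\p,\q$ and must decide whether they are equal or $\eps$-far apart. For the $\ell_1$ distance on $n$ points, the problem was introduced in~\cite{BFR00}, and its sample complexity is $\Theta(\max\{n^{2/3}/\eps^{4/3},n^{1/2}/\eps^2\})$~\cite{CDVV14}. On a continuous domain, therefore, no finite sample is enough. One remedy is to compare $\p$ and $\q$ only on $k$ intervals, which the tester does not know. On the real line this problem has sample complexity $\Theta(\max\{k^{4/5}/\eps^{6/5},k^{1/2}/\eps^2\})$~\cite{DKN15}. Its dependence on the size of a discrete domain is studied in~\cite{DKN17}.

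\paragraph{Testing Closeness of Multivariate Distributions}
In higher dimensions, rectangles take the place of intervals.

\begin{definition}[$\Ak$-distance]
For distributions $\p,\q$ on $\R^d$, let $\|\p-\q\|_{\Ak}$ be the supremum of $\sum_i|\p(R_i)-\q(R_i)|$ over all families of at most $k$ disjoint axis-aligned rectangles $R_i$.
\end{definition}

Diakonikolas, Kane and Liu~\cite{DKL24} proved that the exponent of $k$ is $6/7$ in every fixed dimension $d\ge2$. Their result gives testers for multidimensional histograms, and it has since been applied to the verification of learning algorithms~\cite{BDF26}. As far as we know, theirs is the only proof. Its upper bound combines a density-increment iteration with a reduction to a custom $\ell_2$ tester. Its lower bound passes through order-based testers, using Ramsey's theorem for hypergraphs. We give a proof that needs none of these steps.

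\subsection{Our Results}

Throughout, $M=2^{2^{d-1}}$ and logarithms are to base $2$.

\begin{theorem}[Main Result]\label{thm:main}
Let $d\ge1$, $k\ge2$ and $0<\eps\le1$.
\begin{enumerate}
\item[(a)] Given samples from arbitrary distributions $\p,\q$ on $\R^d$, one can distinguish $\p=\q$ from $\|\p-\q\|_{\Ak}\ge\eps$ with probability at least $2/3$ using at most
\[
8\,k^{6/7}\log^d(k)\,(2/\eps)^{\kappa_d}\ \text{ samples},\qquad \kappa_d=O(dM^3),
\]
in time polynomial in this number.
\item[(b)] The task requires $\Omega(\min\{k^{6/7}/\eps^{8/7},k\})$ samples, even for distributions on the planar grid $[V]^2$ with $V=k2^k$.
\end{enumerate}
\end{theorem}

\paragraph{Discussion}
The upper bound in~\cite{DKL24} is stated as $C\,2^{d/3}k^{6/7}\log^{3d}(k)/\eps^{\alpha_d}$, with $C$ universal and $\alpha_d=O(d^22^{2^{d+1}})=O(d^2M^4)$. Part (a) gives this bound whenever $\eps\le1-1/(dM)$, because then $2\le\eps^{-dM}$. For $\eps$ still closer to $1$, it gives the same bound up to a factor depending only on $d$. The proof in~\cite{DKL24}, which treats $d$ as fixed, also incurs such a factor through its powers of $\eps/4$. The factor cannot be removed: Section~\ref{sec:dimension} shows that the bound with a universal $C$ is false at $\eps=1$.

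Part (b) is the lower bound of~\cite{DKL24} on a smaller domain. There the domain has tower size, or doubly exponential size after a separate argument.

\subsection{Overview of Techniques}

\paragraph{Closeness Tester}
We keep the plan of~\cite{DKL24}. Cut the unknown witnessing rectangles into pieces of mass about $1/k$. Among $m$ samples, about $m^2/k$ pairs fall in a common piece, and such a pair has a fair chance of spanning a rectangle with noticeable discrepancy. These rectangles are then found among the dyadic cells of the sample grid, a covering idea from~\cite{DKP19}. We change the two steps that carry the work.

First, to show that a random pair captures discrepancy, we pass to the sub-rectangle that maximizes $\text{discrepancy}/\text{mass}^{1-\eta}$ for a small $\eta>0$. Maximality forces \emph{every} sufficiently heavy rectangle inside it to have large discrepancy. Replacing an iteration by an extremal choice is a familiar device in combinatorics; see for instance~\cite{Pet12}.

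Second, we detect the discrepancy directly. For each cell with exactly two fresh samples, we add $+1$ if they come from the same distribution and $-1$ otherwise. This is a crude relative of the statistics in~\cite{BFR00,CDVV14}. Its terms are bounded and have nonnegative means, so heavy cells need no special treatment. At constant accuracy and up to logarithms, the signal is $m^4/k^3$ and the noise is $\sqrt m$. They balance at $m=k^{6/7}$.

\paragraph{Sample Complexity Lower Bound}
As in~\cite{DKL24}, we use many copies of a planar gadget about which three samples say almost nothing, and we mask them with heavy copies as in~\cite{DKN15,DK16}. The gadget of~\cite{DKL24}, a tilted square, has this property only when the tester sees just the order of the coordinates. Ours has it when the tester sees everything.

The queries of a binary search for a random target reveal all earlier answers, but not the current one. This observation underlies mistake-bound lower bounds for thresholds~\cite{Lit88}. We run one search in each coordinate, in opposite directions, and label each point by the product of its two answers. Among three points, the first has a hidden answer in one coordinate and the last has a hidden answer in the other. A global random sign hides the middle label.

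\subsection{Basic Notation}

We write $[n]=\{1,\dots,n\}$. A \emph{rectangle} is a product of $d$ intervals, and $R_{x,y}$ is the smallest rectangle containing $x$ and $y$. For a finite measure $P$ of total mass $\|P\|$, a \emph{Poisson sample of intensity $P$} consists of $\Poi(\|P\|)$ independent draws from $P/\|P\|$. Its restrictions to disjoint sets are independent Poisson samples. For discrete distributions, $\chi^2(\cN\|\cY)=\sum_\omega(\cN(\omega)-\cY(\omega))^2/\cY(\omega)$. The quantity $1+\chi^2$ is multiplicative over independent coordinates, and total variation distance is at most $\sqrt{\chi^2}$.

\subsection{Organization}

Section~\ref{sec:upper} proves part (a) of Theorem~\ref{thm:main}, and Sections~\ref{sec:gadget} and~\ref{sec:construction} prove part (b). Section~\ref{sec:dimension} is not needed for the theorem. Section~\ref{sec:open} concludes.

\section{Closeness Testing Algorithm}\label{sec:upper}

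Put $\nu=(\p+\q)/2$ and $\mu=(\p-\q)/2$, so that $|\mu(A)|\le\nu(A)$ for every measurable $A$.

The tester breaks ties at random and otherwise only compares coordinates. So \emph{we may assume that $\nu$ lives on $[0,1]^d$ and has uniform marginals.} To see this, let $\nu_j$ be the $j$-th marginal, and replace each coordinate $x_j$ of a sample by $\nu_j((-\infty,x_j))+U\nu_j(\{x_j\})$, where $U$ is a fresh uniform number in $[0,1]$. This standard transform~\cite{Rus09} makes the marginals uniform, and it preserves order while breaking ties at random. It preserves $\p=\q$. Up to null sets, it maps disjoint rectangles to disjoint rectangles of the same $\p$- and $\q$-masses. In particular, boundaries of rectangles are null from now on.

\subsection{The Tester and its Analysis}

\paragraph{Discrepancy of a Random Pair}
The following form of the key estimate of~\cite{DKL24} is proved in Section~\ref{sec:pair}.

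\begin{proposition}\label{prop:pair}
Let $0<\delta\le1/2$, $w>0$ and $\gamma=\delta^{16dM^3}$. If a rectangle $R$ has $\nu(R)\le w$ and $|\mu(R)|\ge\delta w$, then
\[
(\nu\times\nu)\bigl\{(x,y)\in R\times R:\ |\mu(R_{x,y})|\ge\gamma w\bigr\}\ \ge\ \gamma^2w^2 .
\]
\end{proposition}

\paragraph{Dyadic Cells}
Let $S$ be a set of fewer than $2^L$ points, and define ranks $\rho_j(z)=|\{x\in S:x_j\le z_j\}|$. For each $\ell\in\{0,\dots,L-1\}^d$, partition $[0,1]^d$ according to the value of
\[
\bigl(\lfloor\rho_1(z)/2^{\ell_1}\rfloor,\dots,\lfloor\rho_d(z)/2^{\ell_d}\rfloor\bigr).
\]
We call the parts of these $L^d$ partitions \emph{cells}. Sums over cells range over all the partitions, with multiplicity.

\begin{fact}\label{fact:dyadic}
For $x,y\in S$, the rectangle $R_{x,y}$ is, up to its boundary, a disjoint union of at most $(2L)^d$ cells.
\end{fact}
\begin{proof}
If $x_j\le y_j$, then $x_j\le z_j<y_j$ is equivalent to $\rho_j(x)\le\rho_j(z)<\rho_j(y)$. An interval of integers in $[0,2^L)$ is a disjoint union of dyadic intervals, with at most two of each length $1,2,\dots,2^{L-1}$. Take products over $j$.
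\end{proof}

\paragraph{The Statistic}
Draw a second sample $S'$, consisting of $\Poi(m/2)$ points from $\p$ labeled $+1$ and $\Poi(m/2)$ points from $\q$ labeled $-1$. If a cell $C$ contains exactly two points of $S'$, let $Z_C$ be the product of their labels. Otherwise let $Z_C=0$. Set $Z=\sum_CZ_C$.

\begin{lemma}\label{lem:stat}
For fixed $S$, we have $\E[Z_C]=\frac{m^2}{2}e^{-m\nu(C)}\mu(C)^2$ and $\Var[Z]\le L^{2d}m$.
\end{lemma}
\begin{proof}
The number $N_C$ of points in $C$ is $\Poi(m\nu(C))$. Given $N_C$, their labels are independent with mean $\mu(C)/\nu(C)$. This gives the expectation. Also $\Var[Z_C]\le\Pr[N_C=2]\le m\nu(C)$. Within one partition the $Z_C$ are independent, so their sum has standard deviation at most $\sqrt m$. Now apply the triangle inequality to the $L^d$ partitions.
\end{proof}

\begin{algorithm}[H]
\caption{Two-point cell tester}\label{alg:test}
\begin{algorithmic}[1]
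\State Set $\delta=\eps/12$, $\gamma=\delta^{16dM^3}$, $m=\lceil\gamma^{-24}k^{6/7}\log^dk\rceil$ and $L=\lfloor\log m\rfloor+2$.
\State Draw a Poisson sample $S$ of intensity $m\nu$, and an independent labeled sample $S'$ as above. Give up if either would have more than $2m$ points.
\State Compute $Z$ from $S'$ and the cells defined by $S$.
\State Reject if $Z\ge5L^d\sqrt m$, and accept otherwise.
\end{algorithmic}
\end{algorithm}

Let $K=\max\{k,m\}$. The analysis uses the choice of $m$ through the inequality
\begin{equation}\label{eq:m}
m^{7/2}\ \ge\ 720\,\gamma^{-5}K^3(2L)^{3d}.
\end{equation}
To check it, note that $M^3\ge8d$. Hence $1/\gamma\ge2^{128d^2}\ge720\cdot6^{3d}$ and $\log m\ge(24d)^2$. Since $\log(2L)\le2\sqrt{\log m}$, it follows that $(2L)^{3d}\le m^{1/4}$. If $K=m$, this and $720\gamma^{-5}\le\gamma^{-6}\le m^{1/4}$ give~\eqref{eq:m}. If $K=k$, then $2L\le6\log k$, so the right side of~\eqref{eq:m} is at most $\gamma^{-6}k^3\log^{3d}k\le m^{7/2}$.

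\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The tester draws at most $4m$ samples. As $12/\eps\le(2/\eps)^4$, this is within the stated bound with $\kappa_d=1536\,dM^3$. Sorting $S'$ by cell in each partition takes total time $O(dmL^{d+1})=O(m^{5/4})$. By Chebyshev's inequality, the tester gives up with probability at most $2/m$.

If $\p=\q$, then $\E[Z\mid S]=0$. By Lemma~\ref{lem:stat} and Chebyshev's inequality, the tester rejects with probability at most $1/25$.

Suppose now that $\|\p-\q\|_{\Ak}\ge\eps$. Choose at most $k$ disjoint rectangles $R_i$ with $\sum_i|\mu(R_i)|\ge\eps/3=4\delta$. Slice each $R_i$ along the first coordinate into $\lceil K\nu(R_i)\rceil$ pieces of mass at most $1/K$. There are at most $2K$ pieces, so those with $|\mu|<\delta/K$ have total discrepancy at most $2\delta$. Each other piece has discrepancy at most $1/K$. Hence at least $2\delta K\ge\gamma K$ pieces $R$ satisfy
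\[
\nu(R)\le1/K\qquad\text{and}\qquad|\mu(R)|\ge\delta/K .
\]

Say that such a piece \emph{succeeds} if it contains exactly two points $x,y$ of $S$ and $|\mu(R_{x,y})|\ge\gamma/K$. The pieces succeed independently. By Proposition~\ref{prop:pair} with $w=1/K$, each does so with probability at least
\[
\frac{m^2}{2}\,e^{-m\nu(R)}\,\frac{\gamma^2}{K^2}\ \ge\ \frac{\gamma^2m^2}{6K^2}.
\]
The expected number of successes is thus at least $\gamma^3m^2/(6K)$. This is at least $120$, by~\eqref{eq:m} and $m^2/K\ge m^{7/2}/K^3$. The variance is at most the mean. So, except with probability $1/30$, at least $\gamma^3m^2/(12K)$ pieces succeed.

Fix such an $S$ with $|S|\le2m<2^L$. By Fact~\ref{fact:dyadic}, each successful piece contains a cell $C$ with $|\mu(C)|\ge\gamma/(K(2L)^d)$. These cells are distinct and have $m\nu(C)\le1$. All other cells contribute a nonnegative mean, so Lemma~\ref{lem:stat} and~\eqref{eq:m} give
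\[
\E[Z\mid S]\ \ge\ \frac{\gamma^3m^2}{12K}\cdot\frac{m^2}{6}\cdot\frac{\gamma^2}{K^2(2L)^{2d}}\ \ge\ 10L^d\sqrt m .
\]
By Chebyshev's inequality, the tester then accepts with probability at most $1/25$. The total error is at most $2/m+1/30+1/25<1/3$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:pair}}\label{sec:pair}

Let $\beta=M^{-3}$. We first show that a random pair captures mass. This step is taken from~\cite{DKL24}, where it is deduced from de Bruijn's extension of the Erd\H{o}s--Szekeres theorem~\cite{Kru53}. The case we need has a standard pigeonhole proof, which we include.

\begin{lemma}\label{lem:mass}
If $x,y$ are independent draws from a distribution $D$ on $\R^d$, then $\E[D(R_{x,y})]\ge\beta$.
\end{lemma}
\begin{proof}
Take any $M+1$ points $x^0,\dots,x^M$, sorted by first coordinate. Color each pair $i<j$ by the set of coordinates among $2,\dots,d$ in which $x^j$ exceeds $x^i$. Let $\Gamma_i$ be the set of colors of the pairs $(i,j)$ with $j>i$. There are $2^{d-1}$ colors and so $M$ sets of colors, whence $\Gamma_i=\Gamma_j$ for some $i<j$. The color of $(i,j)$ is then also the color of some pair $(j,l)$ with $l>j$. Therefore $x^j\in R_{x^i,x^l}$.

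Apply this to $M+1$ independent draws from $D$. A union bound over the fewer than $M^3$ ordered triples of distinct indices gives $1\le M^3\Pr_{x,y,z\sim D}[z\in R_{x,y}]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
Let $\eta=\beta/(8d)$, so that $\sqrt\gamma=\delta^{1/\eta}\le2^{-8d/\beta}\le\beta/4$. We may take $R$ to be closed. Choose a closed rectangle $B\subseteq R$ that maximizes
\[
\Phi(B)=\frac{|\mu(B)|}{\nu(B)^{1-\eta}},
\]
where $\Phi(B)=0$ if $\nu(B)=0$. The maximum exists because $\Phi$ is continuous in the endpoints of $B$; at null rectangles this follows from $\Phi(B)\le\nu(B)^\eta$. Since $|\mu(B)|^\eta\ge\Phi(B)\ge\Phi(R)\ge\delta w^\eta$, we have
\begin{equation}\label{eq:large}
\nu(B)\ \ge\ |\mu(B)|\ \ge\ \sqrt\gamma\,w .
\end{equation}

Let $T\subseteq B$ be any rectangle. Split $B\setminus T$ into at most $2d$ rectangles $B_i$, according to the first coordinate in which a point lies outside $T$ and the side on which it does so. Put $\theta_i=\nu(B_i)/\nu(B)$. Maximality and the AM--GM inequality give
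\[
|\mu(B_i)|\ \le\ |\mu(B)|\,\theta_i^{1-\eta}\ \le\ |\mu(B)|\,(\theta_i+\eta).
\]
Since $\mu(T)=\mu(B)-\sum_i\mu(B_i)$ and $2d\eta=\beta/4$, it follows that
\begin{equation}\label{eq:every}
|\mu(T)|\ \ge\ |\mu(B)|\left(\frac{\nu(T)}{\nu(B)}-\frac\beta4\right).
\end{equation}

Now draw $x,y$ from $\nu$ conditioned on $B$. The ratio $\nu(R_{x,y})/\nu(B)$ lies in $[0,1]$, and by Lemma~\ref{lem:mass} its mean is at least $\beta$. So it is at least $\beta/2$ with probability at least $\beta/2$. For these pairs, \eqref{eq:large} and~\eqref{eq:every} give $|\mu(R_{x,y})|\ge(\beta/4)\sqrt\gamma\,w\ge\gamma w$. Their $(\nu\times\nu)$-measure is at least $(\beta/2)\nu(B)^2\ge\gamma^2w^2$.
\end{proof}

\section{Sample Complexity Lower Bound}\label{sec:lower}

We prove a bound for every grid size. Taking $V=k2^k$ makes the middle term at least $k$ and gives Theorem~\ref{thm:main}(b).

\begin{theorem}\label{thm:lower}
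Let $k\ge2$, $V\ge4k$ and $0<\eps\le1$. Distinguishing $\p=\q$ from $\|\p-\q\|_{\Ak}\ge\eps$ with probability $2/3$, for distributions on $[V]^2$, requires $\Omega(m^*)$ samples, where
\[
m^*=\min\bigl\{k^{6/7}\eps^{-8/7},\ \ k^{2/3}\eps^{-4/3}\log^{1/3}(V/k),\ \ k\bigr\}.
\]
\end{theorem}

The corresponding result of~\cite{DKL24} has $\log\log V/\log\log\log V$ in place of $\log(V/k)$.

\subsection{The Binary-Search Gadget}\label{sec:gadget}

Let $n=\lfloor\log(V/k)\rfloor+1\ge3$.

\begin{definition}[Gadget]
Draw independent uniform signs $\xi,a_1,\dots,a_n,b_1,\dots,b_n\in\{\pm1\}$. For $u\in[n]$, define an integer point in $(-2^n,2^n)^2$ and its sign by
\[
z_u=\Bigl(\sum_{i<u}a_i2^{n-i},\ \sum_{i>u}b_i2^{i-1}\Bigr),\qquad s_u=\xi\,a_u\,b_u .
\]
\end{definition}

\begin{lemma}\label{lem:gadget}
\begin{enumerate}
\item[(i)] Every outcome of the gadget is covered by four disjoint rectangles, each containing points of only one sign.
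\item[(ii)] For any set of at most three indices, the signs $s_u$ are independent and uniform, even given the corresponding points $z_u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $z^*=(\sum_ia_i2^{n-i},\sum_ib_i2^{i-1})$. A power of two exceeds the sum of all smaller ones, so the two coordinates of $z^*-z_u$ have signs $a_u$ and $b_u$. Take the four open quadrants at $z^*$.

(ii) It is enough to treat three indices $u<v<w$. None of $z_u,z_v,z_w$ involves $b_u$, $\xi$ or $a_w$. Once all the other random signs are fixed, the map $(b_u,\xi,a_w)\mapsto(s_u,s_v,s_w)$ is a bijection of $\{\pm1\}^3$.
\end{proof}

\subsection{The Hard Instances}\label{sec:construction}

Let $r=\lfloor k/4\rfloor$, let $1\le m\le r/48$, and put
\[
h=8m/r\le1/6,\qquad\lambda=3\eps h\le1/2 .
\]
Place $r$ independent gadgets in disjoint squares of $[V]^2$. They fit because $r2^{n+1}\le V$. Independently, make each gadget \emph{heavy} with probability $h$ and \emph{light} otherwise. A heavy gadget has weight $W=1$, a light one has weight $W=\lambda$, and each of its points has weight $W/n$. We divide these weights between two measures $P$ and $Q$.
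\begin{itemize}
\item In the YES case, every point is shared equally by $P$ and $Q$.
\item In the NO case, points of heavy gadgets are shared equally. A point $z_u$ of a light gadget goes entirely to $P$ if $s_u=+1$, and entirely to $Q$ if $s_u=-1$.
\end{itemize}
The instance is $\p=P/\|P\|$ and $\q=Q/\|Q\|$. In the YES case, $\p=\q$.

\begin{lemma}\label{lem:far}
With probability $1-O(1/m)$, we have $\|P\|,\|Q\|\ge3m$ and, in the NO case, $\|\p-\q\|_{\Ak}\ge\eps$.
\end{lemma}
\begin{proof}
The number $H$ of heavy gadgets has mean $8m$ and variance at most $8m$. So $6m\le H\le10m$ with probability $1-O(1/m)$, and then $\|P\|,\|Q\|\ge H/2\ge3m$.

In the NO case, let $A$ and $A'$ be the masses that $P$ and $Q$ give to the light gadgets. Each is a sum of $r$ independent variables in $[0,\lambda]$ with mean $(1-h)\lambda/2\ge5\lambda/12$. By Chebyshev's inequality, with probability $1-O(1/r)$ both are at least $r\lambda/4=6\eps m\ge\eps H/2$. Take the rectangles of Lemma~\ref{lem:gadget}(i) for all light gadgets, each clipped to its own square. There are at most $4r\le k$ of them, and each is null for $\p$ or for $\q$. Hence
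\[
\|\p-\q\|_{\Ak}\ \ge\ \frac{A}{A+H/2}+\frac{A'}{A'+H/2}\ \ge\ \frac{2\eps}{1+\eps}\ \ge\ \eps .\qedhere
\]
\end{proof}

For each gadget, form a \emph{record} as follows. Draw $\Poi(W)$ independent uniform indices $u\in[n]$, and list each one with its point $z_u$ and a label. The label is $s_u$ for a light gadget in the NO case, and a fresh uniform sign in all other cases. Given the instance, the listed points with labels $+1$ and $-1$ form, once pooled and shuffled, independent Poisson samples of intensities $P$ and $Q$. Over the random choice of the instance, the $r$ records are independent and identically distributed. Let $\cY$ and $\cN$ be the laws of one record in the YES and NO cases.

\begin{lemma}\label{lem:chi}
We have $\chi^2(\cN\|\cY)=O\bigl((\lambda^4/n+\lambda^8)/h\bigr)$.
\end{lemma}
\begin{proof}
Let $\cY_t$ and $\cN_t$ be the laws of a list of length $t$ with fresh labels and with labels $s_u$, respectively. The unlabeled list has the same law under both, and under $\cY_t$ the labels are uniform given that list. So the likelihood ratio $\cN_t/\cY_t$ lies in $[0,2^t]$. For $t\le3$, Lemma~\ref{lem:gadget}(ii) shows that the ratio equals $1$ unless an index repeats. Thus
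\begin{equation}\label{eq:chit}
\chi^2(\cN_t\|\cY_t)\le4^t\ \text{ for all $t$},\qquad
\chi^2(\cN_t\|\cY_t)\le4^t\tbinom t2/n\ \text{ for $t\le3$}.
\end{equation}
Write $f_W(t)=e^{-W}W^t/t!$. On lists of length $t$, we have $\cN-\cY=(1-h)f_\lambda(t)(\cN_t-\cY_t)$. The heavy gadgets alone give $\cY\ge hf_1(t)\cY_t$. Therefore
\[
\chi^2(\cN\|\cY)\le\sum_t\frac{f_\lambda(t)^2}{hf_1(t)}\chi^2(\cN_t\|\cY_t)
\le\frac eh\sum_t\frac{\lambda^{2t}}{t!}\chi^2(\cN_t\|\cY_t)
\le\frac{e^5}{h}\Bigl(\frac{3\lambda^4}{n}+\lambda^8\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Every tester needs at least one sample, and a tester may ignore extra samples. So it suffices to rule out testers that use $m$ samples from each distribution with $m_0\le m\le cm^*$, where $m_0$ is a large absolute constant and $c$ is a small one. In this range $r\ge k/8$ and $m\le r/48$.

Given the $r$ records, run the tester on the first $m$ points of each of the two Poisson samples. By Lemma~\ref{lem:far} and Chebyshev's inequality, with probability $1-O(1/m)$ the instance satisfies the promise and both samples have at least $m$ points. Given the instance and the two sample sizes, these points are independent draws from $\p$ and $\q$. The acceptance probabilities in the YES and NO cases therefore differ by at least $1/3-O(1/m)\ge1/4$.

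On the other hand, Lemma~\ref{lem:chi} gives
\[
r\,\chi^2(\cN\|\cY)=O\Bigl(\frac{\eps^4m^3}{r^2n}+\frac{\eps^8m^7}{r^6}\Bigr)=O(c^3).
\]
So the two laws of the $r$ records have $\chi^2$-divergence at most $e^{O(c^3)}-1$. For small $c$ their total variation distance is less than $1/4$, a contradiction.
\end{proof}

\subsection{Dependence on the Dimension}\label{sec:dimension}

A variant of the gadget justifies the remark about $\eps=1$ in the introduction.

\begin{proposition}\label{prop:dimension}
For some $d=O(\log\log k)$, distinguishing $\p=\q$ from $\|\p-\q\|_{\Ak}\ge1$ on $\R^d$ requires $k^{8/9-o(1)}$ samples.
\end{proposition}

For such $d$ we have $2^{d/3}k^{6/7}\log^{3d}k=k^{6/7+o(1)}$. So no universal constant times this quantity is enough at $\eps=1$.

\begin{proof}
Let $n=k$. Spencer~\cite{Spe72} showed that there are $d=O(\log\log n)$ permutations $\pi_1,\dots,\pi_d$ of $[n]$ such that, in every set of four indices, each index has the largest value under some $\pi_j$. Draw independent uniform signs $a^j_i$ for $j\in[d]$ and $i\in[n]$, and put
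\[
(z_u)_j=\sum_{i<\pi_j(u)}a^j_i2^{n-i},\qquad s_u=\prod_{j=1}^da^j_{\pi_j(u)} .
\]
As in Lemma~\ref{lem:gadget}(i), there are $2^d$ disjoint orthants that cover the points, each containing only one sign. Suppose $u$ is the largest of four indices under $\pi_j$. Then $a^j_{\pi_j(u)}$ is a factor of $s_u$, and it occurs in none of the four points and in none of the other three signs. Hence Lemma~\ref{lem:gadget}(ii) holds for four indices.

Repeat Section~\ref{sec:construction} with this gadget, $\eps=1$ and $r=\lfloor k/2^d\rfloor=k^{1-o(1)}$. The second bound in~\eqref{eq:chit} now holds for $t\le4$, so $\lambda^{10}$ replaces $\lambda^8$ in Lemma~\ref{lem:chi}. We get $r\chi^2(\cN\|\cY)=O(m^3/(r^2n)+m^9/r^8)$, which is $O(c^3)$ for $m\le cr^{8/9}$. Spreading each grid point over a unit cube gives the same bound for distributions with densities.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:open}

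The tester of Section~\ref{sec:upper} draws its signal from four samples in a light region: two locate a cell, and two are compared inside it. The gadget of Section~\ref{sec:lower} shows that three samples do not suffice. Our proof does not close the gap in the dependence on $\eps$, so the following question from~\cite{DKL24} remains.

\begin{question}
In every fixed dimension, do $\tilde O_d(k^{6/7}/\eps^{C})$ samples suffice for an absolute constant $C$?
\end{question}

By the analysis of Algorithm~\ref{alg:test}, it would be enough to prove Proposition~\ref{prop:pair} with $\gamma=c_d\,\delta^{O(1)}$ for some $c_d>0$.

\end{document}
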